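\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\MT}{\mathcal{MT}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Cluster variables as singularities of planar integrals]{Infinitely many cluster variables are singularities of finite planar Feynman integrals}
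\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that planarity and dual conformal symmetry do not confine the singularities of Feynman integrals to a finite set. For every $n\ge 8$, the finite planar dual conformal integrals with $n$ massless legs in four dimensions branch along infinitely many hypersurfaces of the Grassmannian $\Gr_{4;n}$ as the loop order grows. For even $n$ these include the zero sets of all cluster variables obtained from the Mandelstam invariants by a group of braid symmetries. For $n=6$ we find a branch locus outside the hexagon alphabet.

The proof shows that one ring of a fishnet graph realizes a braid symmetry of the cluster algebra as an iterated residue, and that the singularities of such residues are singularities of the integral over the physical contour.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation from particle physics}
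Momentum twistors encode $n$ cyclically ordered massless particles as a point of the Grassmannian $\Gr_{4;n}$. Since \cite{GGSVV}, the cluster variables of $\Gr_{4;n}$ have been used to predict the singularities of planar amplitudes. Bossinger and Li \cite{BL} extended this framework beyond dual conformal symmetry. They realized the cluster algebra of the momentum twistor variety $\MT_n$, which parametrizes $n$ twistors and a line, inside that of $\Gr_{4;n+2}$. Its cluster variables are compared with Feynman integrals in \cite{BDGGW,PSVW}.

For $n\ge8$ the Grassmannian has infinitely many cluster variables, and so does $\MT_6$. The usual expectation is that for fixed $n$ only finitely many of them are singularities, whatever the loop order. Finite subsets have been selected by tropical methods, both for amplitudes \cite{ALS,DFGK,HP} and for classes of individual integrals \cite{HLY}.

The main general argument for finiteness is due to Prlina, Spradlin and Stanojevic \cite{PSS}. Using $Y$--$\Delta$ moves, they argued that the first-type Landau singularities of all planar massless $n$-point graphs are among those of a single \emph{ziggurat} graph. They expected no further singularities in the dual conformal case, and for $n=6$ they recovered the singular locus of the hexagon alphabet. Lippstreu, Spradlin, Yelleshpur Srikant and Volovich \cite{LSSV} later showed that $Y$--$\Delta$ equivalence fails on certain degenerate solutions of the Landau equations. At seven points and three loops they found finitely many Landau singularities that are not cluster variables. In the other direction, Hollering, Mazzucchelli, Parisi and Sturmfels \cite{HMPS} proved that a large class of Landau discriminants factor into cluster variables.

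These results concern the Landau equations and residues of integrands. To our knowledge it was open whether the actual singularities of finite planar dual conformal integrals with $n$ legs form a finite set. We show that they do not as soon as the cluster algebra is of infinite type, and that its braid symmetries are responsible.

\subsection{Mathematical setup}
For $x,y\in\CC^4$ put $s_{xy}=\sum_\mu(x^\mu-y^\mu)^2$. For points $x_1,\dots,x_n$, indexed modulo $n$, we write $s_{ij}$. They form a \emph{null polygon} if $s_{i,i+1}=0$ for all $i$.

Fix a line $\ell_\infty$ in $\mathbb P^3$. The lines skew to it are identified with the points of $\CC^4$ in such a way that
\[
s_{xy}=\frac{X\cdot Y}{(X\cdot\ell_\infty)(Y\cdot \ell_\infty)},
\]
where capital letters denote representatives in $\wedge^2\CC^4$ and the dot is the wedge pairing. A $4\times n$ matrix $Z$ gives the null polygon $X_i=Z_i\wedge Z_{i+1}$, with $Z_{i+n}=-Z_i$. A function of the $s_{ij}$ that is homogeneous in each point is evaluated at $Z$ by setting
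\[
s_{ij}=X_i\cdot X_j=\langle i,i+1,j,j+1\rangle .
\]
For non-adjacent $i,j$ these \emph{Mandelstam invariants} are cluster variables of $\Gr_{4;n}$ \cite{Sco}. The frozen variables are the $s_{i,i+2}$. We call $Z$ \emph{positive} if all its maximal minors are positive.

\begin{definition}\label{def:planar}
A \emph{planar integrand} is a linear combination, with constant coefficients, of Laurent monomials in the squared distances between $x_1,\dots,x_n$ and loop points $y_1,\dots,y_L$, such that:
\begin{enumerate}
\item all monomials have degree $-4$ in each loop point and a common degree in each $x_i$, and none involves an $s_{i,i+1}$;
\item in each monomial, the denominators that involve a loop point form a union of graphs sharing only external vertices, each of which embeds in a disc with $x_1,\dots,x_n$ in order on the boundary.
\end{enumerate}
It defines a {\bf finite planar integral} if the following holds. For distinct real $x_i$ its integral over $(\RR^4)^L$ converges as an iterated Lebesgue integral. The result extends holomorphically to $\re s_{ij}>0$ and has a locally uniform limit as all $s_{i,i+1}\to0^+$.
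\end{definition}

No regulator is involved, and the limit is a holomorphic function near the positive matrices. A function \emph{branches} along an irreducible hypersurface $H$ if one of its analytic continuations has nontrivial monodromy around a generic point of $H$. Let $\A_n$ be the set of hypersurfaces of $\Gr_{4;n}$ along which some finite planar integral branches.

Let $n$ be even. Write $\rho(Z)=(Z_2,\dots,Z_{n+1})$ and
\begin{equation}\label{eq:sigma}
\sigma(Z)=(Z_2,Z_1^\vee,Z_4,Z_3^\vee,\dots),\qquad
Z_i^\vee=\frac{\langle i,i+2,i+3,i+4\rangle}{\langle i+1,i+2,i+3,i+4\rangle}Z_{i+1}-Z_i .
\end{equation}
Up to signs, $\sigma$ is Fraser's braid generator $\sigma_1$ if $4\nmid n$, and it is $\sigma_1\sigma_3$ if $4\mid n$. By \cite[Theorem 5.3]{Fra}, every element $\beta$ of the group $\mathsf B_n=\langle\rho,\sigma\rangle$ is a quasi-automorphism. In particular, up to sign it pulls back frozen variables to frozen Laurent monomials, and a mutable cluster variable $f$ to a frozen Laurent monomial times a mutable cluster variable. We denote the latter by $\beta^*f$. Our main result is as follows.

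\begin{theorem}\label{thm:braid}
Let $n\ge6$ be even. For every $\beta\in\mathsf B_n$ and every mutable Mandelstam invariant $s_{ij}$, the zero set of the cluster variable $\beta^*s_{ij}$ belongs to $\A_n$.
\end{theorem}

Theorem~\ref{thm:braid} is proved in \S\ref{sec:braid}. In \S\ref{sec:application} we use it and its proof to obtain the next two results.

\begin{theorem}\label{thm:infinite}
The set $\A_n$ is infinite for every $n\ge8$. For $n=8$ it contains the zero sets of the pairwise distinct cluster variables $(\sigma^{4k})^*\langle2356\rangle$, $k\in\ZZ$, all of which lie in the subring $\CC[\MT_6]\subset\CC[\Gr_{4;8}]$.
\end{theorem}

\begin{theorem}\label{thm:hexagon}
Let $n=6$, and put
\[
u_i=\frac{s_{i,i+2}\,s_{i+3,i+5}}{s_{i,i+3}\,s_{i+2,i+5}},\qquad
\Delta=(1-u_1-u_2-u_3)^2-4u_1u_2u_3 .
\]
Then $\A_6$ contains a component of $\{\Delta=0\}$ that meets the positive Grassmannian. In particular this component is not the zero set of a cluster variable.
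\end{theorem}

These are statements about individual integrals, continued to all sheets. Our integrands have double poles, and some of their subtraction terms are products of planar graphs. The new singularities may well cancel in the amplitudes of $\mathcal N=4$ super Yang--Mills theory. The theorems show that such a cancellation cannot follow from planarity, finiteness and dual conformal symmetry alone.

\begin{question}
Does $\A_n$ contain the zero set of every cluster variable? Are $\A_6$ and $\A_7$ finite?
\end{question}

\subsection{Structure}
In \S\ref{sec:fishnets} we introduce fishnet graphs with complex exponents and prove that their integrals converge on null polygons. In \S\ref{sec:companions} we show that branching of any solution of their differential equations, at any value of the exponents, forces branching of the integral itself. The idea of transporting equations through invertible integral transforms comes from Katz's middle convolution \cite{Kat96} and from the Mellin approach to Feynman integrals \cite{BBKP}; compare \cite{MH} for generic Euler integrals. In \S\ref{sec:rational} we trade complex exponents for rational integrands. In \S\ref{sec:braid} we construct the solutions that realize the braid action, and \S\ref{sec:application} contains the applications.

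\section{Fishnet integrals on null polygons}\label{sec:fishnets}

\subsection{A parametric formula}
Let $\G$ be a graph with external vertices $x_1,\dots,x_n$ and $L$ internal vertices. Exponents $\nu=(\nu_e)$ on its edges are \emph{conformal} if they sum to $4$ at each internal vertex. They form an affine space $\E$. For $\nu\in\E$ put
\[
I_\G(\nu)=\int\prod_e s_e^{-\nu_e}\prod_y d^4y .
\]
Attach a variable $\alpha_e$ to each edge. Start with $P_{jk}=\alpha_{jk}$ for edges and $P_{jk}=0$ otherwise. Then delete the internal vertices $y$ one at a time, replacing $P_{jk}$ by $P_{jk}+P_{yj}P_{yk}$ for $j\ne k$. The final $P_{ij}$ has nonnegative coefficients and contains the monomial of every simple path from $x_i$ to $x_j$ through internal vertices. Set $P=\sum_{i<j}P_{ij}s_{ij}$. The following is an iterated form of Symanzik's star formula \cite{Sym}.

\begin{lemma}\label{lem:param}
For positive conformal exponents and real points,
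\begin{equation}\label{eq:param}
I_\G(\nu)=\frac{(2\pi^2)^L}{\prod_e\Gamma(\nu_e)}\int_{\alpha>0}\alpha^\nu e^{-P}\,\frac{d\alpha}{\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
Introduce Schwinger parameters and integrate the vertices in order. With $S=\sum_jP_{yj}$, the Gaussian integral over $y$ is
\[
\pi^2S^{-2}\exp\Big(-\sum_{j<k}P_{yj}P_{yk}s_{jk}/S\Big).
\]
The variables of the edges at $y$ occur only in the $P_{yj}$, which are linear in them. Substitute $\alpha_e\mapsto S\alpha_e$ for these edges. This replaces $S$ by $S^2$, multiplies $\alpha^\nu$ by $S^4$, and has logarithmic Jacobian $2$.
\end{proof}

We use \eqref{eq:param} to define $I_\G$ for $\re s_{ij}>0$, allowing $s_{i,i+1}=0$. Writing $\log\alpha$ in polar coordinates shows that the integral converges when $\re\nu$ is in the interior of the cone spanned by the exponent vectors of $P$.

\subsection{The graphs}
Let $n=2m\ge6$ and $R\ge1$. From now on $\G$ has internal vertices $(i,k)$, with \emph{position} $i\in\ZZ/n$, \emph{layer} $0\le k\le 2R$, and $i+k$ odd. Write $z_i=(i,0)$, and let $y_i$ be the vertex of highest layer in position $i$. There are four types of edges:
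\begin{enumerate}
\item \emph{core edges}, the sides and diagonals of a triangulation of the $m$-gon $z_1,z_3,\dots,z_{n-1}$;
\item \emph{bonds}, from $(i,k)$ to $(i\pm1,k+1)$;
\item \emph{radial edges}, from $(i,k)$ to $(i,k+2)$ and from $y_i$ to $x_i$;
\item \emph{second legs}, from $y_i$ to $x_{i+1}$.
\end{enumerate}
Together with the sides $x_ix_{i+1}$ they triangulate a disc. The exponents of core edges, bonds and second legs are free coordinates on $\E$.

The bonds between layers $2r-1$ and $2r$ form an $n$-cycle, the \emph{$r$th ring}. Let $\G_0\subset\G$ consist of the sides of the core, the bonds from $z_i$ to $(i+1,1)$, the $R$ rings and the radial edges. Thus $z_i$ has two \emph{spokes}, which end at positions $i$ and $i+1$ of the first ring. All internal vertices of $\G_0$ have degree $4$, so its indicator vector $\nu^0$ lies in $\E$. Edges outside $\G_0$ are called \emph{extra}.

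\subsection{Convergence}
\begin{proposition}\label{prop:conv}
Let $\nu$ be close to $\nu^0$, with $\re\nu_e>0$ on the extra edges. Then \eqref{eq:param} converges, also when some or all $s_{i,i+1}$ vanish. The function $I_\G$ extends holomorphically to a neighbourhood of $\nu^0$, and its Taylor coefficients at $\nu^0$ are continuous as $s_{i,i+1}\to0^+$. The same holds after deleting any set of extra edges.
\end{proposition}

\begin{proof}
Call a path \emph{admissible} if it is simple and joins two non-adjacent external vertices through internal vertices. We show that near $\nu^0$ the cone spanned by the admissible paths is given by $\nu_e\ge0$ for extra $e$.

First we partition $\G_0$ into admissible paths. For odd $i$, start with the path from position $i$ of the first ring through $z_i,z_{i+2}$ to position $i+3$. Choose a direction $\varepsilon_r=\pm1$ for each ring. On ring $r$ every end takes one step in direction $\varepsilon_r$ and then moves outward radially. The two ends of a path stay three positions apart, so the paths are admissible. We may modify this partition in one of two ways:
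\begin{itemize}
\item[(a)] on one ring $r$, the end arriving at $j$ takes no step and the end arriving at $j-\varepsilon_r$ takes two;
\item[(b)] the two paths through one vertex $z_i$ exchange their spokes at $z_i$.
\end{itemize}
The ends of the affected paths are then two or four positions apart. Since $n\ge6$, they are still admissible.

Now let $w$ be a real length function on the edges such that every admissible path has length $\ge0$ and $\G_0$ has total length $0$. All paths in the above partitions have length $0$. Fix the directions outside ring $r$, and let $h(j)$ be the remaining length of an end that leaves ring $r$ at $j$. By (a),
\[
h(j)=w(j,j+\varepsilon)+h(j+\varepsilon)\qquad\text{for both }\varepsilon=\pm1 .
\]
Hence $w$ vanishes on the rings and is a constant $c_r$ on the radial edges leaving ring $r$ outward. By (b), the two spokes at $z_i$ have the same length $b_i$. Moreover $b_i+w(z_iz_{i+2})+b_{i+2}=2c_0$, where $c_0=-\sum_{r\ge1}c_r$.

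Four more admissible paths, entering and leaving radially, give inequalities.
\begin{itemize}
\item The path from $x_1$ to $x_3$ along the outer ring gives $c_R\ge0$.
\item Enter at position $1$ down to ring $r<R$, step to $2$, move out to ring $r+1$, step to $3$, move in, pass $z_3,z_5$ and leave at $5$. This gives $c_r\ge0$.
\item Enter at $i$, pass $z_i$, positions $i+1,i+2$ of the first ring and $z_{i+2},z_{i+4}$, and leave at $i+4$. This gives $b_i\ge0$.
\item Enter at $i-1$, pass $z_{i-2},z_i,z_{i+2}$ and leave at $i+2$. This gives $c_0\ge b_i$.
\end{itemize}
As $\sum_{r\ge0}c_r=0$, we get $w=0$ on $\G_0$. Each extra edge lies on an admissible path whose other edges are in $\G_0$: join its ends radially to the boundary, after at most one step along a ring or spoke. So $w\ge0$ on extra edges. By duality of polyhedral cones, the claim about the cone follows, and with it the convergence.

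Integrate by parts once in each extra variable. This replaces $\Gamma(\nu_e)$ by $\Gamma(\nu_e+1)$ and $e^{-P}$ by a linear combination of terms $M_1\cdots M_le^{-P}$. Here the $M_j$ are terms of $P$, and every extra variable occurs in one of them. For $0<\delta<1$ such a term is bounded by a constant times $|M_1\cdots M_l|^\delta e^{-\re P/2}$, uniformly as $s_{i,i+1}\to 0^+$. For small $\delta$ this factor shifts $\nu^0$ into the interior of the cone. Dominated convergence gives the remaining assertions.
\end{proof}

\subsection{Partial integrals}\label{sec:partial}
Let $a_i$ be the exponent of the second leg at $y_i$, and $\lambda_i$ the sum of the exponents of both legs. Let $F$ be the integral of the graph without second legs, with exponent $\lambda_i$ on $y_ix_i$. On null polygons,
\begin{equation}\label{eq:wrap}
I_\G(\nu)=\prod_i\frac{\Gamma(\lambda_i)}{\Gamma(a_i)\Gamma(\lambda_i-a_i)}\int_{t>0}t^a\,F(Y_1,\dots,Y_n)\frac{dt}{t},\qquad Y_i=X_i+t_iX_{i+1}.
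\end{equation}
To see this, let $t_i$ in \eqref{eq:param} be the ratio of the two leg variables at $y_i$, and use $Y_i\cdot Y_i=0$.

The function $F$ is built from the inside out. At each moment we have a \emph{partial integral}, which is a function of $n$ current points, one in each position. We begin with the monomial given by the core edges. A \emph{step} takes a current point $y$ with neighbours $b,c$, multiplies by the powers of $s_{yb}$ and $s_{yc}$ given by two bonds, and integrates over $y$ against $s_{ay}^{-\lambda}$. The point $a$ then replaces $y$. Layers $0,1,\dots,2R$ consist alternately of steps at all odd and at all even positions. The bond exponents are arbitrary, except that the steps of layer $2R$ have no bonds. The value of $\lambda$ is fixed by conformality.

\section{Differential equations and branching}\label{sec:companions}

\subsection{Companions}
\begin{definition}
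Let $f(\nu;x)$ be an analytic family of functions. A holomorphic germ $\Phi(x)$ is a {\bf companion} of $f$ at $\nu^*\in\E$ if $D(\nu^*)\Phi=0$ for every differential operator $D(\nu)$ in $x$, with coefficients rational in $x$ and polynomial in $\nu$, such that $D(\nu)f=0$.
\end{definition}

The point $\nu^*$ is arbitrary; $f$ need not be defined there. Analytic continuations of companions are companions. We use the classical fact that integrals such as \eqref{eq:param}, and their Taylor coefficients in $\nu$, are of Nilsson class: their branches span a finite-dimensional space and have moderate growth \cite{Nil,Del}.

\begin{proposition}\label{prop:special}
Regard $I_\G$ as a function of $Z$. If one of its companions branches along $H$, then so does a Taylor coefficient of $I_\G$ at $\nu^0$.
\end{proposition}

\begin{proof}
Choose linear coordinates $(z,\xi)$ on the space of matrices, with $\xi\in\CC$, such that a generic $\xi$-line is transversal to $H$. Put $K=\CC(z,\xi)$ and $I=I_\G$.

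\emph{Step 1: $I$ is annihilated by a monic operator $D_0\in K[\nu]\langle\partial_\xi\rangle$.}
Since $P$ is homogeneous in the leg variables, the integral in \eqref{eq:param} equals $\int\alpha^\nu(1+P)^{-\mu}d\alpha/\alpha$ up to a factor independent of $Z$. For this step let $\nu$ be unconstrained. Take a normal crossing compactification, over $K$, of the complement of $\{1+P=0\}$ in the torus. Its logarithmic de Rham complex, twisted by $\alpha^\nu(1+P)^{-\mu}$, has hypercohomology finitely generated over $K[\nu,\mu]$. The Gauss--Manin connection acts on it \cite{Kat70}. By noetherianity a monic operator kills the class of $d\alpha/\alpha$. By Stokes' theorem this operator kills the integral for $\nu$ deep in the cone and large $\mu$, hence identically. Specialize $\mu$.

Let $q$ be a common denominator of $D_0$ that vanishes on $H$. Then $I$ continues along all paths in $\xi$-lines that avoid $\{q=0\}$, holomorphically in $\nu$. Moreover
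\[
N=\mathcal R\langle\partial_\xi\rangle\, I,\qquad \mathcal R=\CC[z,\xi,q^{-1}]\otimes\CC[\E],
\]
is a finitely generated torsion-free $\mathcal R$-module. Suppose that no Taylor coefficient branches along $H$. Then, for $\nu$ near $\nu^0$, no continuation of $I(\nu)$ in a generic $\xi$-line has monodromy at a point of $H$.

\emph{Step 2: very general specializations of $N$ have no monodromy at $H$.}
Let $\Bbbk$ be a countable field over which $H$, $q$ and generators of the annihilator of $I$ in $\mathcal R\langle\partial_\xi\rangle$ are defined. Choose $(z_1,\nu_1)$ in the domain of convergence, with $\nu_1$ near $\nu^0$ and with coordinates algebraically independent over $\Bbbk$. Choose it also so that none of the countably many nonzero functions $DI$, with $D$ defined over $\Bbbk$, vanishes identically on the line $(z,\nu)=(z_1,\nu_1)$. Let $N_1$ be the resulting differential module over $\CC(\xi)$.

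Call a differential module \emph{good} if it has a full set of formal Laurent series solutions at each point where the line meets $H$. Goodness passes to direct sums and submodules, so there is a smallest $N'\subset N_1$ with good quotient. The function $I(\nu_1;z_1,\cdot)$ is of Nilsson class and all its branches are single-valued near these points. So it generates a good quotient, and $N'$ annihilates it.

On the other hand, $N'$ is stable under all automorphisms of $\CC$ over $\Bbbk(z_1,\nu_1)$. It therefore has a basis defined over $\Bbbk(z_1,\nu_1,\xi)$. Our choice of $(z_1,\nu_1)$ forces $N'=0$. Thus $N_1$ is good, and so is the specialization of $N$ at every $(z,\nu)$ algebraically independent over $\Bbbk$.

\emph{Step 3.}
The module $N$ is the quotient of the free module with connection defined by $D_0$ by a $\partial_\xi$-stable submodule. Parallel transport along a small loop around $H$ is therefore an endomorphism of the coherent analytic sheaf attached to $N$, defined for all $\nu\in\E$. By Step 2 it is the identity on a dense set of fibres. The sheaf is torsion-free, so it is the identity everywhere. Each continuation of a companion at $\nu^*$ is a horizontal linear form on the restriction of $N$ to $\nu=\nu^*$. Hence it has no monodromy around $H$, a contradiction.
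\end{proof}

\subsection{Integrating one loop}
If a partial integral is multiplied by a bond, its companions may be multiplied by the same bond. The next lemma treats the integration.

\begin{lemma}\label{lem:loop}
Let $f'(a)=\int s_{ay}^{-\lambda}f(y)\,d^4y$ be the integration in a step, where the other current points are suppressed. Let $\Phi$ be a companion of $f$ at $\nu^*$, and assume $\lambda^*=\lambda(\nu^*)\notin\ZZ$. Let $C$ be a continuously varying compact $4$-cycle along which $s_{ay}^{-\lambda^*}\Phi$ is holomorphic and single-valued. Then $\int_Cs_{ay}^{-\lambda^*}\Phi\,d^4y$ is a companion of $f'$ at $\nu^*$.
\end{lemma}

\begin{proof}
Let $S_\lambda$ be convolution with
\[
\frac{\Gamma(\lambda)}{\pi^24^{2-\lambda}\Gamma(2-\lambda)}\,s^{-\lambda},
\]
whose Fourier transform is $|p|^{2\lambda-4}$. The relations
\begin{equation}\label{eq:relations}
\partial_\mu S_\lambda=S_\lambda\partial_\mu,\qquad S_\lambda=-S_{\lambda-1}\Box,\qquad
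x_\mu S_\lambda=S_\lambda x_\mu+2(\lambda-2)S_{\lambda-1}\partial_\mu
\end{equation}
hold for the Fourier multipliers on $p\neq0$. For $\lambda\notin\ZZ$ they also hold for integration over $C$, by Stokes' theorem.

Take $\nu$ real and positive near $\nu^0$, and let the other points range over distinct real configurations. By Proposition~\ref{prop:conv} and Tonelli's theorem, $f'$ is finite almost everywhere, hence by \eqref{eq:param} at all distinct points. Also $f$ decays like $|y|^{2\lambda-8}$, and $\lambda$ is close to $1$. So $f$ is integrable in $y$, locally uniformly in the other points. Consequently $f'$ is locally integrable, and its Fourier transform in $a$ is a constant times $|p|^{2\lambda-4}\hat f$.

Suppose $Df'=0$, where we may assume that $D$ has polynomial coefficients. As a distribution, $Df'$ has finite order and is supported where $a$ equals another current point. After multiplying $D$ by a polynomial, $Df'=0$ as a distribution. By \eqref{eq:relations} we can write $DS_\lambda=S_{\lambda-r}D'$, where $r\in\ZZ_{\ge0}$ and $D'$ is polynomial in all variables and in $\nu$. The Fourier transform of $D'f$ is then supported at $p=0$. Increasing $r$ multiplies $D'$ on the left by a power of $-\Box$, so we may assume $D'f=0$. Hence $D'(\nu^*)\Phi=0$, and over $C$ we obtain
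\[
D(\nu^*)S_{\lambda^*}\Phi=S_{\lambda^*-r}D'(\nu^*)\Phi=0.\qedhere
\]
\end{proof}

\subsection{Passing to null polygons}
We regard a companion of a partial integral as a homogeneous function of the vectors $X_i$, with the degrees of the partial integral at $\nu^*$. A companion is \emph{regular} if it has the form
\[
\Phi=\tilde g\,\prod_is_{i,i+1}^{\mu_i},
\]
with $\tilde g$ holomorphic near a generic null polygon. The restriction $g$ of $\tilde g$ to null polygons is its \emph{leading term}. We write $g\doteq g'$ if $g/g'$ is a nonzero constant times a product of complex powers of frozen variables.

\begin{lemma}\label{lem:wrap}
If $F$ has a regular companion with leading term $g$, then $I_\G$, as a function of $Z$, has a companion $g'\doteq g$.
\end{lemma}

\begin{proof}
Suppose that $D(a)$ annihilates $I_\G$; we suppress the other exponents. Apply \eqref{eq:wrap} on a vertical tube in $a$. Since the Mellin transform is injective,
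\begin{equation}\label{eq:mellin}
D(-t\partial_t)\,F(Y)=0 .
\end{equation}
We claim that \eqref{eq:mellin}, specialized at $\nu^*$, also holds for the companion $\Phi$. Assume this for the moment. Since $Y_i\cdot Y_{i+1}=t_{i+1}s_{i,i+2}$, we have $\Phi(Y)=\prod_it_{i+1}^{\mu_i}\,(g'+O(t))$ with $g'\doteq g$. The coefficients of $D$ do not depend on $t$. So $D(a)g'=0$ at $a_{i+1}=-\mu_i$, as required.

To prove the claim, let $y_i\in\CC^4$ be the point given by $Y_i$. The map $(t,Z)\mapsto y$ is dominant, because at $t=0$ it parametrizes null polygons and the $t_i$ are transversal coordinates. Equation \eqref{eq:mellin} is a linear relation among derivatives of $F(y)$, with coefficients polynomial in $\nu$ and rational in $(t,Z)$. It suffices to show that it is a combination of such relations with coefficients rational in $y$.

View points as $2\times2$ matrices, so that the corresponding lines are their graphs and real points are quaternions. The line $y_i$ contains $Z_{i+1}$, and projection from $y_i$ sends $Z_i\in y_{i-1}$ to $Z_{i+2}\in y_{i+1}$. With $p_i=y_{i+1}-y_i$, this projection is $-p_i^{-1}p_{i-1}$. Thus $(t,Z)$ is determined by $y$, by the $n$ independent scales of the $Z_i$, and by one eigenline of each of
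\[
M_+=p_n^{-1}p_{n-1}\cdots p_2^{-1}p_1,\qquad M_-=p_np_{n-1}^{-1}\cdots p_2p_1^{-1}.
\]
We must show that the relation holds for all four choices of eigenlines with the same branch of $F$. It then splits into relations over $\CC(y)$.

The function $F$ is single-valued on the component $\Omega$ of $\{\re s_{ij}>0\}\subset(\CC^4)^n$ that contains the distinct real configurations. For positive $(t,Z)$, choose a real $\ell_\infty$ near $Y_1$ with $Y_i\cdot\ell_\infty>0$ for all $i$. Then $y_i\in\RR^2\oplus \sqrt{-1}\,\RR^2$ and all $s_{y_iy_j}>0$. Rotating the phase of the last two coordinates shows that $y\in\Omega$. It remains to see that the fourfold covering is connected over $\Omega$.

Choose generic quaternions $p_1,\dots,p_{n-1}$ and define $p_n$ by $M_+=1$. Then $M_-$ is not real, since it specializes to a group commutator when $p_2=\dots=p_{n-2}=1$. As $n-1\ge5$, we can rescale the $p_i$ by nonzero real numbers so that they sum to zero and no proper consecutive subsum vanishes. This gives a point of $\Omega$ where $M_+$ is scalar and $M_-$ has distinct eigenvalues. Any small change of $p_n$ can be compensated by rescaling, so the traceless part of $M_+$ is a submersion there. The discriminant of $M_+$ is thus a nondegenerate quadratic form in three local coordinates. Hence a small loop exchanges the eigenlines of $M_+$ and fixes those of $M_-$. The same argument applies with $M_\pm$ interchanged.
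\end{proof}

\section{From complex exponents to rational integrands}\label{sec:rational}

\begin{proposition}\label{prop:rational}
Let $H$ be a hypersurface on which no frozen variable vanishes identically. If a Taylor coefficient of $I_\G$ at $\nu^0$ branches along $H$, then $H\in\A_n$.
\end{proposition}

\begin{proof}
Taylor coefficients insert logarithms into the integrand of $\G_0$. We first move these logarithms into disjoint regions of the disc, and then write each of them as a planar integral.

\emph{Step 1.}
Call a triangle of $\G$ \emph{proper} if it has no side $x_ix_{i+1}$. Every edge lies in a proper triangle, and the proper triangles at any vertex are consecutive. The \emph{corner} $s_{ab}s_{ac}/s_{bc}$ of a triangle $abc$ has degree $2$ in $a$ and degree $0$ in $b,c$. Each $s_e^2$ is a product of two corners of a proper triangle. Hence a monomial in the edges that has degree $0$ at all internal vertices is a product of powers of ratios of adjacent corners at internal vertices and of corners at external vertices.

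In each proper triangle $abc$ place a new loop point $z$, with the factor
\[
\kappa=\frac{s_{ab}\,(s_{ac}s_{zb}+s_{bc}s_{za}-s_{ab}s_{zc})}{s_{za}^2\,s_{zb}^2\,s_{zc}} .
\]
The numerator vanishes at $z=a$ and at $z=b$, so $\kappa$ is integrable. Sending $c$ to infinity gives $\int\kappa\,d^4z=\frac12s_{ab}\int\nabla s_{za}^{-1}\cdot\nabla s_{zb}^{-1}\,d^4z=2\pi^2$. By conformal covariance, for small $p,q,r$ with sum zero,
\begin{equation}\label{eq:star}
\int\kappa\,s_{za}^ps_{zb}^qs_{zc}^r\,d^4z=C(p,q,r)\,s_{bc}^{-p}s_{ac}^{-q}s_{ab}^{-r},
\end{equation}
where $C$ is holomorphic and $C(0)\neq0$.

For an edge $ab$ between two proper triangles with centres $z,z'$, and for each $x=x_i$, define
\[
W_{ab}=\frac{s_{az}s_{bz'}}{s_{bz}s_{az'}},\qquad
W_x=\frac{s_{xz}s_{xy}}{s_{zy}}\cdot\frac{s_{x'x''}}{s_{xx'}s_{xx''}} .
\]
In $W_x$ we take $y=y_i$, and $z$ is the centre of the proper triangle at $x$. The points $x,x',x''$ are pairwise non-adjacent external points, chosen so that none of their Mandelstam invariants vanishes on $H$. Set
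\[
J(\epsilon)=\int\prod_{e\in\G_0}s_e^{-1}\,\prod\kappa\,\prod_WW^{\epsilon_W}.
\]
This converges absolutely at $\epsilon=0$, and hence for small $\epsilon$ by resolution of singularities. By \eqref{eq:star}, integrating out the centres replaces each centre in each $W$ by the third vertex of its triangle. So $J(\epsilon)$ equals $I_\G(\nu(\epsilon))$, up to a unit in $\epsilon$ and powers of the chosen Mandelstam invariants. By the first paragraph, the affine map $\epsilon\mapsto\nu(\epsilon)$ is onto $\E$.

It follows that all Taylor coefficients of $J$ have the limits required in Definition~\ref{def:planar}, and that one of them branches along $H$. It remains to write, for each $W$ and $k\ge1$, some polynomial of degree exactly $k$ in $\log W$ as an integral that can be inserted into the graph.

\emph{Step 2: the logarithms of $W_{ab}$.}
Take $a=0$ and $b=\infty$, so that $W_{ab}=z^2/z'^2$. Put $v_0=z$, $v_{k+1}=z'$ and $A_l=v_l^2/(v_l-v_{l+1})^2$. We claim that
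\begin{equation}\label{eq:ladder}
\int\Big(\prod_{l=0}^kA_l-\prod_{l=0}^k(A_l-1)\Big)\prod_{l=1}^k\frac{d^4v_l}{\pi^2(v_l^2)^2}
=\operatorname*{Res}_{p=0}\frac{W_{ab}^{\,p}}{(p(1-p))^{k+1}} .
\end{equation}
The spherical mean of $A_l$ is $\min(1,e^{r})$, where $r=\log(v_l^2/v_{l+1}^2)$. The spherical mean of $|A_l-1|$ is bounded and decays exponentially as $r\to+\infty$. So both products are integrable for almost all $z,z'$. Every monomial of their difference omits some $A_l$. In the difference we may therefore replace each $A_l$ by its mean, which gives a difference of two convolution powers in $r$. The two-sided Laplace transforms of $\min(1,e^r)$ and $\min(1,e^r)-1$ both equal $1/(p(1-p))$, on $0<\re p<1$ and on $\re p<0$ respectively. This proves \eqref{eq:ladder}.

The right side has degree $k$ in $\log W_{ab}$. Each monomial on the left is planar inside the quadrilateral $azbz'$, because the edge $ab$ passes through a missing link $v_lv_{l+1}$.

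\emph{Step 3: the logarithms of $W_x$.}
Take $x=\infty$ and put $l_{uv}=\log(s_{uv}/s_{x'x''})$, so that $\log W_x=-l_{zy}$. For a polynomial $Q$,
\[
\int\Big(\frac{Q(l_{vy})}{s_{vz}s_{vy}}-\frac{Q(l_{vx''})}{s_{vx'}s_{vx''}}\Big)\frac{d^4v}{\pi^2}=\tilde Q(0)-\tilde Q(l_{zy}),
\]
where $\tilde Q(l)=\int_0^lQ(r)\,dr-\int_{-\infty}^0Q(l+r)e^r\,dr$. Indeed, the integrand is $O(|v|^{-5})$ up to logarithms, and each term can be evaluated with a cutoff by spherical means about $y$ or $x''$. Since $\deg\tilde Q=\deg Q+1$, iteration produces every degree. Each resulting monomial is a nested chain inside the triangle $xzy$, times chains attached only to $x,x',x''$.

The regions used in Steps 2 and 3 have disjoint interiors, and no $s_{i,i+1}$ occurs. So every Taylor coefficient of $J$ is a linear combination of finite planar integrals.
\end{proof}

Lemma~\ref{lem:wrap} and Propositions~\ref{prop:special} and~\ref{prop:rational} give the following criterion.

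\begin{corollary}\label{cor:criterion}
Let $H$ be a hypersurface on which no frozen variable vanishes identically. If $F$ has a regular companion whose leading term branches along $H$, then $H\in\A_n$.
\end{corollary}

\section{Braid symmetries from fishnet rings}\label{sec:braid}

In this section we prove Theorem~\ref{thm:braid}. We construct companions step by step as in \S\ref{sec:partial}, choosing the bond exponents of $\nu^*$ as we go.

\subsection{Two cycles}
The cycle below is a closed, complexified form of the causal diamond used for OPE blocks in \cite{dBHHM}. Its light-like limit is a line integral of the kind studied in \cite{HLTY}.

\begin{lemma}\label{lem:cycles}
Consider a step that replaces $y$ by $a$, with neighbours $b$ and $c$.
\begin{enumerate}
\item \emph{(Slide.)} Suppose that, after multiplication by the bonds, we have a companion $s_{yb}^\mu h$, where $h$ has degree $d$ in $y$. Thus $\lambda=4+\mu+d$. Fix a configuration with $a\ne b$ and $s_{ab}=0$, and a loop $\gamma$ in the line $ab$ that avoids $a$ and $b$. Assume that $h$ is holomorphic along $\gamma$, with scalar monodromy such that $t^\mu h(B+tA)$ is single-valued. If $\lambda\notin\ZZ$, $\mu\notin\ZZ_{\ge0}$ and $d\notin\ZZ_{\ge-1}$, then the step gives a companion $s_{ab}^{-2-d}h'$, with $h'$ holomorphic and
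\[
h'=\oint_\gamma t^{\mu+1}h(B+tA)\,dt\qquad\text{on }s_{ab}=0 .
\]
\item \emph{(Pause.)} Suppose instead that the companion is $s_{yb}^ps_{yc}^qh$, with $h$ holomorphic near a configuration where $s_{yb}=s_{yc}=0\neq s_{bc}$. If none of $\lambda,p,q,\lambda-p,\lambda-q$ is an integer, then the step gives a companion $s_{ab}^{2-\lambda+p}s_{ac}^{2-\lambda+q}h'$, with $h'$ holomorphic near the same configuration and
\[
h'=s_{bc}^{\lambda-2}h\qquad\text{on }s_{ab}=s_{ac}=0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k=a-b$, and let $s=k^2$ be small and nonzero. Choose holomorphically a null vector $\ell$ with $2k\cdot\ell=1$. Write $y=b+\tau k+\eta\ell+y_\perp$, where $y_\perp$ is orthogonal to $k,\ell$ and has polar angle $\varphi$. Then
\[
s_{yb}=\tau^2s+\tau\eta+y_\perp^2,\qquad s_{ya}=(1-\tau)^2s-(1-\tau)\eta+y_\perp^2 .
\]
Define $u,v$ by $s_{yb}=\tau su$ and $s_{ya}=(1-\tau)s(1-u)v$. Then $\eta$ is $s$ times a polynomial in $\tau,u,v$, and
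\[
y_\perp^2=-\tau(1-\tau)s(1-u)(1-v).
\]
Up to a nonzero constant, the form $s_{ay}^{-\lambda}s_{yb}^\mu h\,d^4y$ equals
\begin{equation}\label{eq:form}
s^{2-\lambda+\mu}\,\tau^{\mu+1}(1-\tau)^{1-\lambda}\,u^\mu(1-u)^{1-\lambda}\,v^{-\lambda}\,h\;d\tau\,du\,dv\,d\varphi .
\end{equation}
Let $u$ run over a Pochhammer loop about $0$ and $1$, let $v$ run over the unit circle from $1$ to $1$, and let $\varphi\in\RR/2\pi\ZZ$. The $\varphi$-circle collapses at $v=1$, so $(v,\varphi)$ sweeps out a sphere. Together with a loop in $\tau$ we obtain a compact cycle to which Lemma~\ref{lem:loop} applies.

The integral of $h$ over $\varphi$ is a holomorphic function of $\tau,\eta,y_\perp^2$, so it is holomorphic at $s=0$. There it does not depend on $u,v$. The integral over $u,v$ then contributes a nonzero multiple of
\[
\frac{e^{-2\pi i\lambda}-1}{\Gamma(\lambda)\,\Gamma(-\mu)\,\Gamma(\mu-\lambda+3)},
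\]
which is nonzero under the hypotheses of (1), and under those of (2) with $\mu=p$.

For (1), let $\tau$ run over $\gamma$ and substitute $t=\tau/(1-\tau)$.

For (2), choose $\ell$ so that $a-c=\theta k+\omega\ell$. Here $\theta$ is the small root of $(a-c-\theta k)^2=0$. Both $\omega$ and $s_{ac}/\theta$ are holomorphic units, equal to $-s_{bc}$ on $s_{ab}=s_{ac}=0$. Put $1-\tau=\theta\zeta$. Then
\[
s_{yc}=\theta\big(\omega(1-\zeta)+O(s)\big).
\]
Let $\zeta$ run over a Pochhammer loop about $0$ and $1$, and apply \eqref{eq:form} with $s_{yc}^qh$ in place of $h$. The integral is $s^{2-\lambda+p}\theta^{2-\lambda+q}$ times a holomorphic function. Its value at $s=\theta=0$ is a nonzero constant times $\omega^qh(a)\oint\zeta^{1-\lambda}(1-\zeta)^qd\zeta$, and the last integral is nonzero.
\end{proof}

In a slide, $h'$ is an integral over a compact contour. It therefore continues analytically along any deformation of the points and of $\gamma$ that preserves the hypotheses. So slides can be iterated, and on the null locus they give iterated contour integrals.

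\subsection{Rings}
Let the points $a_i$ occupy the odd positions of a null polygon, and let $b_i$ be the point following $a_i$. Define a new null polygon by
\begin{equation}\label{eq:T}
T:\quad A_i'=B_i-\frac{B_i\cdot A_{i-1}}{A_i\cdot A_{i-1}}\,A_i,\qquad B_i'=A_i .
\end{equation}
Thus $a_i'$ is the point of the line $a_ib_i$ that is null separated from $a_{i-1}$. For $A_1=Z_1\wedge Z_2$ and $B_1=Z_2\wedge Z_3$, formula \eqref{eq:sigma} gives
\[
A_1'=-\frac{\langle0,1,2,3\rangle}{\langle-1,0,1,2\rangle}\,Z_{-1}^\vee\wedge Z_2,\qquad B_1'=Z_2\wedge Z_1^\vee .
\]
So $T=\rho^{-1}\sigma$, up to frozen factors. Exchanging the roles of the $a_i$ and $b_i$ and reversing the cyclic order gives $T^{-1}$. Shifting the positions by one gives $\rho T^{\pm1}\rho^{-1}$. We call these four maps \emph{rotations}.

\begin{proposition}\label{prop:ring}
Suppose that, before some layer, the partial integral has a regular companion with leading term $g$. Let $\beta$ be a product of rotations. Then, for a suitable $R$, the integral $F$ has a regular companion with leading term $\doteq g\circ\beta$.
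\end{proposition}

\begin{proof}
\emph{Layers of pauses.} The bonds of a layer let us give the $s_{i,i+1}$ any exponents $\mu_i$. Take them generic and pause at every step of the layer. The result is a regular companion with leading term $\doteq g$. Because of the factors $s_{bc}^{\lambda-2}$, its degrees in the points to be integrated next are not integers.

After such a layer we can pause once more without using any bonds. Indeed, at position $i$ we then have, up to constants,
\[
p=-\mu_{i+1},\qquad q=-\mu_{i-2},\qquad \lambda=\mu_{i-1}+\mu_i .
\]
So the last two layers can be pauses. We can also insert layers of pauses to adjust the parity. By symmetry it is now enough to realize $T$ in two layers, assuming that the first one integrates the odd positions and that the degrees $d_i$ of $g$ in these positions are not integers.

\emph{The first layer.} Let $y$ be the current point between $c=b_{i-1}$ and $b=b_i$. Give $s_{yc}$ the exponent $-1$ and $s_{yb}$ a generic exponent $\mu_i$. Slide along a small circle about the zero of $s_{yc}$. The result, on the locus where all $s_{a_ib_i}$ vanish, is a constant times
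\[
h=\prod_i\frac{(B_i\cdot B_{i-1})^{\mu_i+1}}{(A_i\cdot B_{i-1})^{\mu_i+2}}\;
g\Big(\dots,\,B_i-\frac{B_i\cdot B_{i-1}}{A_i\cdot B_{i-1}}A_i,\;B_i,\,\dots\Big).
\]

\emph{The second layer.} Now slide each even point on the same line, around a small circle centred at $a_i$. That is, substitute $A_i+t_iB_i$ for $B_i$, with $|t_i|$ small. The first displayed argument of $g$ becomes $t_i(A_i'+O(t))$ and the second becomes $B_i'+O(t)$. So along the whole contour $g$ is only evaluated near the polygon $T(x)$, which we may place in its domain. Moreover $h$ is $\prod t_i^{d_i}$ times a function holomorphic at $t=0$.

Use the bonds to give the squared distance to $a_i$ the exponent $-2-d_i$, and let the other bonds have exponent zero. The degree of $h$ in the $i$th even point is $\mu_i$ plus a constant, so the hypotheses of a slide hold. Each $t_i$-integral has a simple pole at $0$. We obtain a regular companion with leading term a constant times
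\[
\prod_i(A_i\cdot A_{i-1})^{-1}\;g\circ T\ \doteq\ g\circ T .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:braid}]
Since $\rho^2$ commutes with $T$, the group generated by the rotations is normalized by $\rho$. The Mandelstam invariants are permuted by $\rho$, and $\A_n$ is stable under $\rho$. So we may assume that $\beta$ is a product of rotations and that $i$ is odd. Fix an irrational number $e$.

If $j$ is odd, choose a core containing the edge $z_iz_j$. Choose the core exponents so that the initial monomial is $s_{ij}^e$. This is a regular companion.

If $j$ is even, start in the same way from $s_{i,j-1}^e$. In layer $0$, slide the point in position $j-1$ around a small circle centred at the point in position $j$, with $\mu=-2$ and with the other bond trivial. Then pause at the remaining odd positions. The result is a regular companion with leading term $\doteq s_{ij}^e$.

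In both cases Proposition~\ref{prop:ring} gives a regular companion of $F$ with leading term $\doteq(\beta^*s_{ij})^e$. A mutable cluster variable is irreducible and not proportional to a frozen one \cite{GLS}. So this function branches along the zero set of $\beta^*s_{ij}$, and Corollary~\ref{cor:criterion} applies.
\end{proof}

\section{Application: the octagon, higher multiplicity and the hexagon}\label{sec:application}

\subsection{Eight particles}
We prove Theorem~\ref{thm:infinite} for $n=8$. Let $\ell_j$ be the span of $Z_{2j-1},Z_{2j}$, for $j\in\ZZ/4$, and let $\pi_j:\ell_{j+2}\to\ell_j$ be the projection along $\ell_{j+1}$. The map $\sigma$ preserves each $\ell_j$ and, up to scalars, sends $(Z_1,Z_2)$ to $(Z_2,\pi_1Z_5)$. Hence $\sigma^4$ acts on the twistors in $\ell_j$ by $M_j=\pi_j\pi_{j+2}$, up to scalars.

Four generic lines have two transversals. Thus $\CC^4=V_+\oplus V_-$ and $\ell_j$ has a basis $e_j^\pm\in V_\pm$. Write $[ij]$ for the determinant of $e_i^\pm,e_j^\pm$ in $V_\pm$. Then
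\[
M_1e_1^\pm=\chi_\pm e_1^\pm,\qquad M_2e_2^\pm=\chi_\pm^{-1}e_2^\pm,\qquad \chi_\pm=\frac{[32][14]}{[12][34]} .
\]
Decompose $Z_i=Z_i^++Z_i^-$. Over generic lines, the zero set of $(\sigma^{4k})^*\langle2356\rangle$ is $\langle M_1^kZ_2,M_2^kZ_3,Z_5,Z_6\rangle=0$, that is,
\[
\Big(\frac{\chi_+}{\chi_-}\Big)^{2k}\langle Z_2^+Z_3^-Z_5Z_6\rangle+\langle Z_2^-Z_3^+Z_5Z_6\rangle=0 .
\]
The cross-ratios $\chi_+$ and $\chi_-$ are independent, so these hypersurfaces are pairwise distinct. They belong to $\A_8$ by Theorem~\ref{thm:braid}.

The equation involves $Z_7,Z_8$ only through $\ell_4$. So the cluster variable is invariant under the group $SL_2$ acting on these two columns. By the branching rule, the $SL_2$-invariants in $\CC[\Gr_{4;8}]$ are spanned by the $GL_6$-translates of the monomials $\langle1278\rangle^a\langle1234\rangle^b$. They therefore form the subring $\CC[\MT_6]$ of \cite{BL}. \qed

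\subsection{More particles}
We complete the proof of Theorem~\ref{thm:infinite}. Let $f$ be one of the eight-point integrals constructed above. By Proposition~\ref{prop:conv}, it is also a finite planar integral of eight consecutive vertices of a null $n$-gon, for any $n\ge9$. As such it is a function $\hat f$ of $Z_1,\dots,Z_9$. So it suffices to treat $n=9$.

On the frozen divisor $D=\{s_{18}=0\}$ the eight vertices form a null octagon, and the limit of $\hat f$ is the octagon function $f$, up to a rational factor. Birationally $D$ is the product of the space of octagons with an affine space: we choose $Z_1$ and $Z_9$ on the lines $X_1$ and $X_8$. So if $f$ branches along $H$, the limit of $\hat f$ branches along the corresponding hypersurface $\hat H\subset D$.

Suppose that $\A_9$ is finite. For all but finitely many $H$, a generic point of $\hat H$ lies on no member of $\A_9$ other than $D$. Since $\hat f$ is of Nilsson class, each of its branches near such a point is a finite sum
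\[
\sum_{\lambda,j} s_{18}^\lambda\,(\log s_{18})^j\,f_{\lambda j}
\]
with meromorphic $f_{\lambda j}$. Each branch of the limit is the constant term of such an expansion, so it is meromorphic near that point. Hence the functions $f$ branch along only finitely many hypersurfaces. This contradicts the case $n=8$. \qed

\subsection{Six particles}
We prove Theorem~\ref{thm:hexagon}. Start from the core monomial $s_{13}^{-1}s_{35}^{-1}s_{51}^e$, with $e$ irrational. In layer $0$ we slide the points in positions $1,5,3$, in this order, along the lines $Y_i=X_{i+1}+t_iX_i$. We take the exponents $\mu_i$ generic and the other bonds trivial. The degrees $d$ are $e-1$, $e-1$ and $-2$, so Lemma~\ref{lem:cycles} applies.

On a null hexagon,
\[
Y_i\cdot Y_{i+2}=s_{i+1,i+3}+t_i\,s_{i,i+3}+t_it_{i+2}\,s_{i,i+2}.
\]
This vanishes when $t_i$ is the image of $t_{i+2}$ under the M\"obius transformation
\[
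N_i=\begin{pmatrix}0&-s_{i+1,i+3}\\ s_{i,i+2}&s_{i,i+3}\end{pmatrix}.
\]
Put $N=N_3N_5N_1$ and $\Pi=s_{14}s_{25}s_{36}$. Multiplying out gives
\[
\tr N=\Pi\,(1-u_1-u_2-u_3),\qquad\det N=\Pi^2u_1u_2u_3 ,
\]
so the discriminant of $N$ is $\Pi^2\Delta$.

At the cyclically symmetric positive point we may normalize $s_{i,i+2}=1$ and $s_{i,i+3}=2$. There every $N_i$ is the same nontrivial unipotent matrix, with fixed point $t=-1$. So $N$ is also nontrivial and unipotent, and $\Delta=0$.

Take a nearby hexagon with $\Delta\ne0$, and let $r_\pm$ be the fixed points of $N$. In the first two slides take the residues at $Y_1\cdot Y_3=0$ and at $Y_3\cdot Y_5=0$. After this, $Y_5\cdot Y_1$ is $(t_3-r_+)(t_3-r_-)$ times a unit. In the third slide use a Pochhammer loop about $r_\pm$. We obtain a regular companion with leading term
\[
g=\oint U(t_3)\,\big((t_3-r_+)(t_3-r_-)\big)^e\,dt_3 ,
\]
where $U$ is holomorphic and nonzero near $t_3=-1$ and the symmetric point. Rescaling $t_3$ about the midpoint of $r_\pm$ shows that $g$ is $\Delta^{e+1/2}$ times a unit. Hence $g$ branches along every component of $\{\Delta=0\}$ through the symmetric point. By Proposition~\ref{prop:ring} with $\beta=1$ and Corollary~\ref{cor:criterion}, such a component belongs to $\A_6$. No cluster variable vanishes on it, since cluster variables are positive at positive points. \qed

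{\footnotesize
\begin{thebibliography}{BDGGW}

\bibitem[ALS]{ALS} N.~Arkani-Hamed, T.~Lam and M.~Spradlin, \emph{Non-perturbative geometries for planar $\mathcal N=4$ SYM amplitudes}, JHEP 03 (2021), 065.

\bibitem[BBKP]{BBKP} T.~Bitoun, C.~Bogner, R.~P.~Klausen and E.~Panzer, \emph{Feynman integral relations from parametric annihilators}, Lett. Math. Phys. 109 (2019), 497--564.

\bibitem[BDGGW]{BDGGW} L.~Bossinger, J.~Drummond, R.~Glew, \"O.~G\"urdo\u{g}an and R.~Wright, \emph{Singularities of massless scattering and cluster algebras}, arXiv:2507.01015.

\bibitem[BL]{BL} L.~Bossinger and J.-R.~Li, \emph{Cluster structures on spinor helicity and momentum twistor varieties}, arXiv:2408.14956.

\bibitem[dBHHM]{dBHHM} J.~de~Boer, F.~M.~Haehl, M.~P.~Heller and R.~C.~Myers, \emph{Entanglement, holography and causal diamonds}, arXiv:1606.03307.

\bibitem[Del]{Del} P.~Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

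\bibitem[DFGK]{DFGK} J.~Drummond, J.~Foster, \"O.~G\"urdo\u{g}an and C.~Kalousios, \emph{Algebraic singularities of scattering amplitudes from tropical geometry}, JHEP 04 (2021), 002.

\bibitem[Fra]{Fra} C.~Fraser, \emph{Braid group symmetries of Grassmannian cluster algebras}, Selecta Math. 26 (2020); arXiv:1702.00385.

\bibitem[GGSVV]{GGSVV} J.~Golden, A.~B.~Goncharov, M.~Spradlin, C.~Vergu and A.~Volovich, \emph{Motivic amplitudes and cluster coordinates}, JHEP 01 (2014), 091.

\bibitem[GLS]{GLS} C.~Geiss, B.~Leclerc and J.~Schr\"oer, \emph{Factorial cluster algebras}, Doc. Math. 18 (2013), 249--274.

\bibitem[HLTY]{HLTY} S.~He, Z.~Li, Y.~Tang and Q.~Yang, \emph{The Wilson-loop $d\log$ representation for Feynman integrals}, JHEP 05 (2021), 052.

\bibitem[HLY]{HLY} S.~He, Z.~Li and Q.~Yang, \emph{Truncated cluster algebras and Feynman integrals with algebraic letters}, arXiv:2106.09314.

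\bibitem[HMPS]{HMPS} B.~Hollering, E.~Mazzucchelli, M.~Parisi and B.~Sturmfels, \emph{Landau analysis in the Grassmannian}, arXiv:2603.25454; \emph{Positivity and cluster structures in Landau analysis}, arXiv:2603.25493.

\bibitem[HP]{HP} N.~Henke and G.~Papathanasiou, \emph{How tropical are seven- and eight-particle amplitudes?}, JHEP 08 (2020), 005.

\bibitem[Kat70]{Kat70} N.~M.~Katz, \emph{Nilpotent connections and the monodromy theorem}, Publ. Math. IH\'ES 39 (1970), 175--232.

\bibitem[Kat96]{Kat96} N.~M.~Katz, \emph{Rigid local systems}, Ann. of Math. Stud. 139, Princeton, 1996.

\bibitem[LSSV]{LSSV} L.~Lippstreu, M.~Spradlin, A.~Yelleshpur~Srikant and A.~Volovich, \emph{Landau singularities of the 7-point ziggurat II}, arXiv:2305.17069.

\bibitem[MH]{MH} S.-J.~Matsubara-Heo, \emph{Hypergeometric discriminants}, arXiv:2505.13163.

\bibitem[Nil]{Nil} N.~Nilsson, \emph{Some growth and ramification properties of certain integrals on algebraic manifolds}, Ark. Mat. 5 (1965), 463--476.

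\bibitem[PSS]{PSS} I.~Prlina, M.~Spradlin and S.~Stanojevic, \emph{All-loop singularities of scattering amplitudes in massless planar theories}, Phys. Rev. Lett. 121 (2018), 081601.

\bibitem[PSVW]{PSVW} A.~Pokraka, M.~Spradlin, A.~Volovich and H.-C.~Weng, \emph{Symbol alphabets in QCD and flag cluster algebras}, JHEP 03 (2026), 120.

\bibitem[Sco]{Sco} J.~Scott, \emph{Grassmannians and cluster algebras}, Proc. London Math. Soc. 92 (2006), 345--380.

\bibitem[Sym]{Sym} K.~Symanzik, \emph{On calculations in conformal invariant field theories}, Lett. Nuovo Cimento 3 (1972), 734--738.

\end{thebibliography}
}

\end{document}
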